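# The convergence threshold of the probabilistic scheme for second-order BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two standard discretizations of second-order backward SDEs (2BSDEs) along an uncontrolled Brownian motion, due to Cheridito, Soner, Touzi and Victoir and to Fahim, Touzi and Warin. The second is known to converge under a monotonicity condition, which in dimension $d$ allows a relative volatility uncertainty of order $1/d$. We show that for Markovian data the critical order is $d^{-1/2}$. Below it, both schemes converge, together with their $Z$ and $\Gamma$ components, without monotonicity or convexity and with dimension-free constants. Above it, both tend to $+\infty$ for the $G$-heat equation with a fixed smooth bounded payoff. For path-dependent data, the monotonicity condition is necessary.

## 1. Introduction

Monte Carlo methods for backward SDEs rest on a simple recursion. One simulates a Brownian motion $W$ on a grid of step $h$ and computes $Z$ as a conditional expectation against the weight $\Delta W/h$. By Bouchard and Touzi [5] and Zhang [18], this converges for Lipschitz data in every dimension.

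Cheridito, Soner, Touzi and Victoir [6] introduced 2BSDEs to extend the method to fully nonlinear equations. They proposed to compute the Hessian $\Gamma$ by applying the same weight to $Z$. Fahim, Touzi and Warin [9] applied a second-order weight to $Y$ instead, and deduced convergence from the theorem of Barles and Souganidis [2]. Their scheme was carried over to path-dependent problems by Tan [17], Possamaï and Tan [13], Zhang and Zhuo [19] and Ren and Tan [14].

All these proofs need the scheme to be monotone, which is a severe restriction. Suppose that each of $d$ variances is only known to lie in $[\underline a,\overline a]$, and set
$$\delta:=\frac{\overline a-\underline a}{\overline a+\underline a}.$$
The variance of the simulated Brownian motion can be chosen to make the scheme monotone only if $\delta\le 1/(d+1)$. The theory thus says little in the high dimensions for which the method was designed. Guo, Zhang and Zhuo [11] and Akian and Fodjo [1] weaken the restriction by changing the scheme. To our knowledge, it has remained open whether the restriction belongs to the original scheme or only to its proof, and when the recursion of [6] converges.

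We answer these questions. In the example above, our results read as follows.

* If $\delta\sqrt d<1$ and one simulates with the midpoint variance, both schemes converge for every bounded Lipschitz Markovian payoff.
* If $\delta\sqrt d\ge C_*$, an absolute constant, both schemes blow up for a smooth bounded Markovian payoff, whichever simulation variance $\sigma^2\le\overline a$ is used.
* For the scheme of [9] to converge for all bounded Lipschitz path-dependent payoffs, monotonicity is necessary as well as sufficient.

The convergence theorem covers nonconvex generators depending on $(t,x,y,z)$. It gives strong convergence of $Z$ and $\Gamma$, and it remains valid under least-squares projections. The lack of such estimates for $Z$ was pointed out in [13, Remark 2.9].

Our hypothesis for convergence is of the type introduced by Cordes [7], which Smears and Süli [15] brought into the finite element analysis of Bellman equations. Energy estimates for nonmonotone difference schemes appear in Bokanowski, Picarelli and Reisinger [4], and Basti and Camilli [3] give a convergence criterion based on local comparison. Zhao and Long [20] study error bounds for neural residual methods for fully nonlinear equations under sampling of a reference diffusion. Our stability estimate comes from a discrete Hardy inequality on each Wiener chaos. The divergence comes from an invariant cone of waves involving all $d$ coordinates. It can occur although the scheme is stable for every fixed covariance in the uncertainty set.

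Section 2 presents the schemes and the main results. Section 3 proves convergence and Section 4 proves divergence. The Appendix identifies the limit with the viscosity solution.

Throughout, $\mathbb S_d$ is the space of symmetric matrices, $a:\gamma=\operatorname{Tr}(a\gamma)$, and $|\cdot|$ is the Euclidean norm of the entries of an array. We write $Jv:=(v,Dv,D^2v)$. For a standard $d$-dimensional Brownian motion $W$, we set
$$P_tv(x):=\mathbb E[v(x+W_t)],\qquad \|v\|_t^2:=\mathbb E|v(W_t)|^2,\qquad \|g\|_{(m)}^2:=\sum_{i=0}^m\|D^ig\|_T^2 .$$

## 2. The 2BSDE and its probabilistic approximation

### 2.1. A class of 2BSDEs

Let $A\subset\mathbb S_d$ be a compact convex set of positive definite matrices. Consider the 2BSDE of Soner, Touzi and Zhang [16] with uncertainty set $A$, generator $f_0(t,x,y,z,a)$ and terminal function $g$. The schemes require a reference covariance, which we reduce to $I$ by a linear change of variables. The initial value of the 2BSDE is then $u(0,0)$, where
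$$\partial_tu+\tfrac12\Delta u+f(t,x,Ju)=0,\qquad u(T,\cdot)=g,\tag{2.1}$$
$$f(t,x,y,z,\gamma)=\sup_{a\in A}\big(\tfrac12(a-I):\gamma-f_0(t,x,y,z,a)\big).\tag{2.2}$$
See [16] and [13, Remark 2.4]. The case $f_0=0$ is the $G$-heat equation. For the convergence theorem, $f$ need not have the form (2.2).

**Assumption 2.1.** There are constants $L>0$ and $\kappa\in[0,1)$ such that, for all $j=(y,z,\gamma)$ and $j'=(y',z',\gamma')$:

(i) $|f(t,x,j)-f(t,x,j')|\le L(|y-y'|+|z-z'|)+\frac\kappa2|\gamma-\gamma'|$.

(ii) $|f(t,x,0)|\le L$, and $|f(t,x,j)-f(t',x',j)|\le L\big(|t-t'|^{1/2}+d^{-1/2}|x-x'|\big)(1+|j|)$.

(iii) $g$ is bounded and Lipschitz.

For (2.2), the condition on $\gamma$ holds as soon as $\max_{a\in A}|a-I|<1$. The factor $d^{-1/2}$ serves only to make our constants independent of $d$.

By (i), equation (2.1) is uniformly parabolic. It therefore has a bounded continuous viscosity solution $u$, obtained from the existence theorem on cylinders [8] by exhaustion. Proposition A.1 shows that $u$ is unique and has two weak derivatives in $x$. We write $\Theta_t:=Ju(t,W_t)$ for the triple $(Y_t,Z_t,\Gamma_t)$.

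### 2.2. The schemes

Let $h=T/n$, $t_k=kh$ and $I_k=[t_k,t_{k+1}]$. Let $\Delta W=W_{t_{k+1}}-W_{t_k}$, and let $\mathbb E_k$ be the conditional expectation at time $t_k$. Starting from $Y^n_n=g(W_T)$, set
$$Z_k=h^{-1}\mathbb E_k[Y^n_{k+1}\Delta W],\qquad \Theta^n_k=\big(\mathbb E_k[Y^n_{k+1}],Z_k,\Gamma_k\big),$$
$$Y^n_k=\mathbb E_k[Y^n_{k+1}]+h\,f(t_k,W_{t_k},\Pi_k\Theta^n_k).\tag{2.3}$$
The scheme of [9] and the explicit form of the scheme of [6] take, respectively,
$$\Gamma_k=h^{-2}\,\mathbb E_k\big[Y^n_{k+1}(\Delta W\Delta W^{T}-hI)\big],\tag{S1}$$
$$\Gamma_k=h^{-1}\,\mathbb E_k\big[Z_{k+1}\Delta W^{T}\big],\qquad Z_n=Dg(W_T).\tag{S2}$$

In these schemes $\Pi_k$ is the identity. In Theorem 2.2 and its proof only, $\Pi_k$ for $k\ge1$ may also be the orthogonal projection, applied entrywise, onto a closed subspace of $L^2(\sigma(W_{t_k}))$. This models least-squares regression in the multistep form of [10].

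Gaussian integration by parts gives $Y^n_k=u^n_k(W_{t_k})$ and $\Theta^n_k=j_k(W_{t_k})$, where
$$u^n_k=P_hu^n_{k+1}+h\phi^n_k,\qquad \phi^n_k=f(t_k,\cdot,\Pi_kj_k),$$
$$j_k=\big(P_hu^n_{k+1},\,DP_hu^n_{k+1},\,D^2P_{\ell h}u^n_{k+\ell}\big).\tag{2.4}$$
Here $\ell=1$ for (S1) and $\ell=2$ for (S2), except that the last entry of $j_{n-1}$ is $D^2P_hg$ in both cases.

When $f_0=0$, one step of (S1) maps $v$ to $\sup_{a\in A}\mathbb E[v(x+\sqrt h\zeta)\eta_a(\zeta)]$, where $\zeta\sim N(0,I)$ and
$$\eta_a(\zeta):=1+\tfrac12(a-I):(\zeta\zeta^T-I).$$
These weights are all nonnegative exactly when
$$a\ge I\quad\text{and}\quad \operatorname{Tr}(a-I)\le2\qquad\text{for every }a\in A.\tag{2.5}$$
This is the monotonicity condition of [9] and [13, Section 3.2.2].

### 2.3. Main results

We measure the regularity of $g$ and the quality of the regression spaces by
$$\omega(h):=\inf_{\tilde g\in C_b^\infty}\Big\{\|g-\tilde g\|_{(1)}+\sqrt h\,\big(1+\|\tilde g\|_{(2)}\big)\Big\},$$
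$$R_n^2:=\sum_{k=1}^{n-1}\int_{I_k}\sqrt s\;\mathbb E\big|(\mathrm{Id}-\Pi_k)\mathbb E_k[\Theta_s]\big|^2ds .$$
Without projections, $R_n=0$.

**Theorem 2.2.** *Let Assumption 2.1 hold. There is a constant $C$, depending only on $(\kappa,L,T)$, such that for both schemes and all $n\ge2$,*
$$|Y^n_0-u(0,0)|+\Big(\sum_{k=1}^{n-1}\int_{I_k}\sqrt s\;\mathbb E|\Theta_s-\Pi_k\Theta^n_k|^2ds\Big)^{1/2}\le C\big(\omega(h)+R_n\big).$$

**Remark 2.3.** Mollifying $g$ shows that $\omega(h)\to0$. It also shows that $\omega(h)=O(h^{1/2})$ when $Dg$ is Lipschitz, and that $\omega(h)=O(h^{1/4})$ for call spreads. In dimension one, every equation (2.2) satisfies $\kappa<1$ after a suitable choice of the reference variance.

The estimate is false for every $\kappa>1$. Take $d=1$ and $f=\kappa\gamma/2$. For fixed $n$ we have $|Y^n_0|\le C_n\|g\|_{(1)}$. But $u(0,0)=\mathbb E[g(\sqrt{1+\kappa}\,W_T)]$ is unbounded on the unit ball of $\|\cdot\|_{(1)}$, as normalized translates of a bump function show.

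We turn to divergence. Call $A$ a *$[\lambda,\Lambda]$-band* if it is invariant under conjugation by signed permutation matrices and
$$\{\operatorname{diag}(a_1,\dots,a_d):\lambda\le a_i\le\Lambda\}\subset A\subset\{a:\lambda I\le a\le\Lambda I\}.$$
The smallest band is the uncertain volatility model with uncorrelated assets. The largest gives Pucci's equation.

**Theorem 2.4.** *There is an absolute constant $C_*$ with the following property. Let $f_0=0$, and let $A$ be a $[\lambda,\Lambda]$-band with*
$$(\Lambda-\lambda)\sqrt d\ge C_*\max(1,\Lambda).\tag{2.6}$$
*Then there are a $\mathbb Z^d$-periodic function $g\in C^\infty$ and a constant $c>0$ such that, for both schemes and all large $n$,*
$$\int_{[0,1]^d}u^n_0(x)\,dx\ge \exp(cn^{1/4}).$$
*If $\lambda\le1\le\Lambda$, then moreover $u^n_0(x)\ge\exp(cn^{1/4})$ for every $x$, and in particular $Y^n_0\to+\infty$. Such functions $g$ are dense in $C^1(\mathbb R^d/\mathbb Z^d)$.*

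The exact solution satisfies $|u|\le\sup|g|$. Undoing the normalization of the reference covariance, we obtain the threshold.

**Corollary 2.5.** *Consider the $G$-heat equation for an $[\underline a,\overline a]$-band, and the reference covariance $\sigma^2I$.*

(i) *If $\delta\sqrt d<1$ and $\sigma^2=(\underline a+\overline a)/2$, both schemes converge for every bounded Lipschitz $g$.*

(ii) *If $\delta\sqrt d\ge C_*$, then for every $\sigma^2\le\overline a$ both schemes are unbounded for some $g\in C_b^\infty$.*

*Proof.* We have $\lambda=\underline a/\sigma^2$ and $\Lambda=\overline a/\sigma^2$. In case (i), $\max_A|a-I|=\delta\sqrt d$. In case (ii), $\Lambda\ge1$ and $(\Lambda-\lambda)/\Lambda\ge\delta$. ∎

Finally, let $\xi$ be a functional on $C([0,T],\mathbb R^d)$ and let $f_0=0$. Run (S1) from $Y^n_n=\xi(\widehat W)$, where $\widehat W$ is the linear interpolation of $W$ on the grid. Let $Y_0$ be the $G$-expectation of $\xi$ associated with $A$.

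**Theorem 2.6.** *The following are equivalent.*

(a) *$Y^n_0\to Y_0$ for every bounded $\xi$ that is Lipschitz for the uniform norm.*

(b) *$\sup_n|Y^n_0|<\infty$ for every such $\xi$.*

(c) *The monotonicity condition (2.5) holds.*

**Remark 2.7.** The Markovian threshold is determined up to the factor $C_*$. Our value of $C_*$ is very large, and we make no claim about the smallest dimension in which divergence occurs. Condition (2.6) leaves open reference variances larger than a multiple of $\sqrt d\,(\overline a-\underline a)$. We do not study the sampling error of the regressions.

## 3. Proof of the convergence result

In this section and in the Appendix, $C$ depends only on $(\kappa,L,T)$.

### 3.1. A Hardy inequality on Wiener chaos

Let $0\le t<s\le T$. Bessel's inequality, applied conditionally on $W_t$, gives
$$\|P_{s-t}v\|_t\le\|v\|_s,\qquad \|DP_{s-t}v\|_t\le\frac{\|v\|_s}{\sqrt{s-t}},\qquad \|D^2P_{s-t}v\|_t\le\frac{\sqrt2\,\|v\|_s}{s-t}.\tag{3.1}$$
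Applying the second bound to $Dv$, we also get
$$\|JP_{s-t}v\|_t\le C(s-t)^{-1/2}\big(\|v\|_s+\|Dv\|_s\big).\tag{3.2}$$

Fix $\mu>0$ such that
$$\theta:=\kappa+L\big(\mu^{-1}+\sqrt{\pi/\mu}\big)<1,$$
and let $w(t):=\sqrt t\,e^{2\mu t}$. Define
$$\|\phi\|_*^2:=\int_0^Tw(t)\|\phi_t\|_t^2\,dt,\qquad (\mathcal G\phi)_t:=\int_t^TP_{s-t}\phi_s\,ds,$$
and their discrete counterparts
$$\|\phi\|_{*,n}^2:=h\sum_{k=1}^{n-1}w(t_k)\|\phi_k\|_{t_k}^2,\qquad(\mathcal G^\ell\phi)_k:=h\sum_{i=k+\ell}^{n-1}P_{t_i-t_k}\phi_i .$$
Since $1/w$ is integrable, the Cauchy–Schwarz inequality gives
$$\int_0^T\|\phi_t\|_t\,dt\le C\|\phi\|_*,\qquad h\sum_{k=1}^{n-1}\|\phi_k\|_{t_k}\le C\|\phi\|_{*,n}.\tag{3.3}$$

**Lemma 3.1.** *We have*
$$\|\mathcal G\phi\|_*\le\mu^{-1}\|\phi\|_*,\qquad\|D\mathcal G\phi\|_*\le\sqrt{\pi/\mu}\,\|\phi\|_*,\qquad\|D^2\mathcal G\phi\|_*\le2\|\phi\|_*.$$
*The same bounds hold for $\mathcal G^1$ and $\mathcal G^2$ in the norm $\|\cdot\|_{*,n}$. Moreover, $JP_{T-\cdot}\,g$ has norm at most $C\|g\|_{(1)}$ in both norms.*

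*Proof.* We treat the discrete case. The continuous case is the same with integrals in place of sums.

We have $w(t_k)\le e^{-2\mu(t_i-t_k)}w(t_i)$ for $i>k$. The first two bounds therefore follow from (3.1) and Young's convolution inequality.

For the third, define the heat polynomials $H_\nu$, $\nu\in\mathbb N^d$, by
$$e^{q\cdot x-t|q|^2/2}=\sum_\nu \frac{q^\nu}{\nu!}H_\nu(t,x).$$
They satisfy $P_{s-t}H_\nu(s,\cdot)=H_\nu(t,\cdot)$ and $\partial_iH_\nu=\nu_iH_{\nu-e_i}$. If $v=\sum c_\nu H_\nu(t,\cdot)$ and $m=\nu_1+\dots+\nu_d$, then
$$\|v\|_t^2=\sum_\nu\nu!\,t^mc_\nu^2,\qquad\|D^2v\|_t^2=\sum_\nu m(m-1)\,\nu!\,t^{m-2}c_\nu^2 .$$
So we may treat each $\nu$ with $m\ge2$ separately. The factor $e^{\mu t}$ is increasing and can be absorbed into the coefficients, and the powers of $h$ cancel. With $p:=m-\frac12$ we have $m(m-1)\le p^2$. It thus suffices to prove, for $c_i\ge0$,
$$\sum_{k\ge1}k^{p-1}\Big(\sum_{i>k}c_i\Big)^2\le\frac4{p^2}\sum_{i\ge1}i^{p+1}c_i^2 .$$

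Comparison with integrals gives
$$\sum_{i>k}i^{-1-p/2}\le\frac2pk^{-p/2},\qquad\sum_{1\le k<i}k^{p/2-1}\le\frac2p\,i^{p/2}.$$
By the first bound and the Cauchy–Schwarz inequality,
$$\Big(\sum_{i>k}c_i\Big)^2\le\frac2pk^{-p/2}\sum_{i>k}i^{1+p/2}c_i^2 .$$
Multiply by $k^{p-1}$, sum over $k$, and use the second bound.

Finally, Itô's isometry gives $\int_0^T\|D^2P_{T-t}g\|_t^2dt\le\|Dg\|_T^2$. The integrand is nondecreasing, so its left Riemann sums obey the same bound. ∎

Set $\mathcal J\phi:=(\mathcal G^1\phi,D\mathcal G^1\phi,D^2\mathcal G^\ell\phi)$. Iterating (2.4) gives
$$j_k=JP_{T-t_k}g+(\mathcal J\phi^n)_k .\tag{3.4}$$
By Assumption 2.1(i) and Lemma 3.1, adding $J\mathcal G\phi$ to the argument of $f$ changes $f$ by at most $\theta\|\phi\|_*$ in norm. The same holds in the discrete norm for $\Pi\mathcal J\phi$, because each $\Pi_k$ is a contraction on every entry.

### 3.2. Regularity and consistency

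In this subsection $g\in C_b^\infty$ and $M:=1+\|g\|_{(2)}$. By Proposition A.1, the function $\phi:=f(\cdot,Ju)$ satisfies
$$u(t)=P_{T-t}g+(\mathcal G\phi)_t,\qquad\|\phi\|_*+\|Ju\|_*\le CM.$$

**Lemma 3.2.** *We have $\|D\phi\|_*+\|DJu\|_*\le CM$.*

*Proof.* Let a superscript $\varepsilon$ denote translation in $x$ by $\varepsilon e_i$. Then $u^\varepsilon$ solves (2.1) with data $(f^\varepsilon,g^\varepsilon)$. Proposition A.1 gives $\|\phi^\varepsilon\|_*<\infty$ and $u^\varepsilon=P_{T-\cdot}g^\varepsilon+\mathcal G\phi^\varepsilon$. By Assumption 2.1 and Lemma 3.1,
$$\|\phi^\varepsilon-\phi\|_*\le\theta\|\phi^\varepsilon-\phi\|_*+C\|g^\varepsilon-g\|_{(1)}+C\varepsilon d^{-1/2}M .$$
Divide by $\varepsilon$ and take weak limits. We obtain
$$\|\partial_i\phi\|_*\le C\big(\|\partial_ig\|_{(1)}+d^{-1/2}M\big),\qquad \partial_iu=P_{T-\cdot}\partial_ig+\mathcal G\partial_i\phi.$$
Apply Lemma 3.1 to the last identity and sum the squares over $i$. ∎

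Define
$$\bar\phi_k:=\frac1h\int_{I_k}P_{s-t_k}\phi_s\,ds,\qquad\bar j_k:=JP_hu(t_{k+1}).$$

**Lemma 3.3.** (i) $\displaystyle\sum_{k=1}^{n-1}w(t_k)\int_{I_k}\mathbb E|\Theta_s-\bar j_k(W_{t_k})|^2ds\le CM^2h$.

(ii) *There are $r,r'$ with $\|r\|_{*,n}+\|r'\|_{*,n}\le CM\sqrt h$ such that, for $k\ge1$,*
$$\bar\phi_k=f(t_k,\cdot,\bar j_k)+r_k,\qquad\bar j_k=JP_{T-t_k}g+(\mathcal J\bar\phi)_k+r'_k .$$

(iii) $\displaystyle\int_0^h\|\phi_s\|_s\,ds+h^2\sum_{k=1}^{n-1}|JP_{t_k}\bar\phi_k(0)|\le CMh^{3/4}$.

*Proof.* Let $b(s):=\|\phi_s\|_s+\|D\phi_s\|_s$, so that $\int_0^Twb^2\le CM^2$. Note that $w(t_k)\le w\le Cw(t_k)$ on $I_k$ when $k\ge1$.

(i) For $s\in I_k$, write $u(s)=v_s+q_s$, where
$$v_s:=P_{t_{k+1}-s}u(t_{k+1}),\qquad q:=\mathcal G(\phi\mathbf 1_{I_k}).$$
By (3.2) and Young's inequality,
$$\int_{I_k}\|Jq_s\|_s^2\,ds\le Ch\int_{I_k}b^2 .$$
The process $Jv_s(W_s)$ is a martingale on $[t_k,t_{k+1})$ that starts from $\bar j_k(W_{t_k})$. Hence
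$$\int_{I_k}\mathbb E|Jv_s(W_s)-\bar j_k(W_{t_k})|^2ds\le h\int_{I_k}\|DJu(s)-DJq_s\|_s^2\,ds .$$
Lemma 3.1, applied to $D\phi\,\mathbf 1_{I_k}$, gives $\int_{I_k}w\|DJq_s\|_s^2ds\le C\int_{I_k}wb^2$. Sum over $k$ and use Lemma 3.2.

(ii) The first identity holds with
$$r_k(W_{t_k})=\frac1h\int_{I_k}\mathbb E_k\big[f(s,W_s,\Theta_s)-f(t_k,W_{t_k},\bar j_k(W_{t_k}))\big]ds .$$
Since $\mathbb E_k|W_s-W_{t_k}|^2\le dh$, Assumption 2.1 gives
$$\|r_k\|_{t_k}^2\le\frac Ch\int_{I_k}\mathbb E|\Theta_s-\bar j_k(W_{t_k})|^2ds+Ch\big(1+\|\bar j_k\|_{t_k}^2\big).$$
Part (i) controls the first term and also shows that $\|\bar j\|_{*,n}\le CM$. This bounds $r$.

Next, $P_hu(t_{k+1})=P_{T-t_k}g+(\mathcal G^1\bar\phi)_k$. Hence $r'=0$ for (S1). For (S2), $r'_{n-1}=0$ and $r'_k=(0,0,hD^2P_h\bar\phi_{k+1})$ for $k\le n-2$. By (3.1),
$$\|r'_k\|_{t_k}^2\le h\|D\bar\phi_{k+1}\|_{t_{k+1}}^2\le\int_{I_{k+1}}b^2,$$
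which bounds $r'$.

(iii) By (3.2) and the linear growth of $f$,
$$\|\phi_s\|_s\le CM+C\int_s^T(t-s)^{-1/2}b(t)\,dt .$$
Integrating over $s\in[0,h]$ gives
$$\int_0^h\|\phi_s\|_s\,ds\le CMh+C\int_0^T\min\big(\sqrt t,h/\sqrt t\big)\,b(t)\,dt .$$
By (3.2) again, the sum in (iii) is at most $Ch\int_h^Tt^{-1/2}b(t)\,dt$, which obeys the same bound. We conclude by the Cauchy–Schwarz inequality, since $\int_0^Tt^{-1/2}\min(t,h^2/t)\,dt\le3h^{3/2}$. ∎

### 3.3. Proof of Theorem 2.2

Fix $\tilde g\in C_b^\infty$. Let $\tilde u$ be the solution with terminal value $\tilde g$, and let $\tilde\Theta,\phi,\bar\phi,\bar j,r,r',M$ be the objects of Section 3.2 associated with it. The scheme is still started from $g$. Set
$$\mathcal E:=\|g-\tilde g\|_{(1)}+M\sqrt h+R_n,\qquad e_k:=\phi^n_k-\bar\phi_k .$$
By backward induction and (3.1), $\|e\|_{*,n}$ is finite.

For $s\in I_k$, decompose
$$\bar j_k(W_{t_k})=\mathbb E_k[\Theta_s]+\mathbb E_k[\tilde\Theta_s-\Theta_s]+\mathbb E_k[\bar j_k(W_{t_k})-\tilde\Theta_s].$$
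Proposition A.1 and Lemma 3.3(i) then give $\|(\mathrm{Id}-\Pi)\bar j\|_{*,n}\le C\mathcal E$. By (3.4) and Lemma 3.3(ii),
$$\Pi_kj_k-\bar j_k=\Pi_k\big((\mathcal Je)_k+JP_{T-t_k}(g-\tilde g)-r'_k\big)-(\mathrm{Id}-\Pi_k)\bar j_k,$$
$$e_k=f(t_k,\cdot,\Pi_kj_k)-f(t_k,\cdot,\bar j_k)-r_k .$$
Lemma 3.1 yields $\|e\|_{*,n}\le\theta\|e\|_{*,n}+C\mathcal E$. Therefore
$$\|e\|_{*,n}+\|\Pi j-\bar j\|_{*,n}\le C\mathcal E.$$
Together with Lemma 3.3(i) and Proposition A.1, this bounds the second term in the theorem by $C\mathcal E$.

For the first term, (2.4) and Proposition A.1 give
$$Y^n_0-\tilde u(0,0)=P_T(g-\tilde g)(0)+h\sum_{k=1}^{n-1}\mathbb E[e_k(W_{t_k})]+h\phi^n_0(0)-\int_0^h\mathbb E[\phi_s(W_s)]\,ds .$$
The first, second and last terms on the right are at most $C\mathcal E$ in absolute value, by (3.3) and Lemma 3.3(iii). By (3.4),
$$h|\phi^n_0(0)|\le Ch\big(1+|JP_Tg(0)|\big)+Ch^2\sum_{k=1}^{n-1}\big(|JP_{t_k}\bar\phi_k(0)|+|JP_{t_k}e_k(0)|\big).$$
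By (3.1), $|JP_Tg(0)|\le C\|g\|_T$ and $|JP_{t_k}e_k(0)|\le Ch^{-1}\|e_k\|_{t_k}$. So (3.3) and Lemma 3.3(iii) bound this term by $C\mathcal E$ as well.

Finally, $|u(0,0)-\tilde u(0,0)|\le C\mathcal E$ by Proposition A.1. Taking the infimum over $\tilde g$ completes the proof. ∎

## 4. Proof of the divergence results

### 4.1. A growing wave

Let $A$ be a $[\lambda,\Lambda]$-band and let $f_0=0$. Set
$$b:=\tfrac12(\lambda+\Lambda)-1,\qquad K:=\tfrac12(\Lambda-\lambda)\sqrt d.$$
Writing each $a\in A$ as $(1+b)I+\frac12(\Lambda-\lambda)\beta$, we get
$$f(\gamma)=\tfrac12\big(b\operatorname{Tr}\gamma+KN(\gamma)\big),\qquad N(\gamma):=d^{-1/2}\sup_\beta\ \beta:\gamma .$$
The matrices $\beta$ have operator norm at most one and include all diagonal sign matrices. Consequently $N$ is positively homogeneous, $1$-Lipschitz and invariant under signed permutations. Moreover,
$$0\le N_0(\gamma):=d^{-1/2}\sum_i|\gamma_{ii}|\le N(\gamma)\le N_0(\gamma)+d^{-1/2}|\gamma^{\rm off}|_1,\tag{4.1}$$
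where $|\gamma^{\rm off}|_1$ is the nuclear norm of the off-diagonal part of $\gamma$.

In this subsection we work on $(\mathbb R/2\pi\mathbb Z)^d$ with its uniform probability measure, scalar product $\langle\cdot,\cdot\rangle$ and $L^2$ norm $\|\cdot\|$. Put $\xi_i:=\sqrt2\cos x_i$ and
$$\psi:=\binom d2^{-1/2}\sum_{i<j}\xi_i\xi_j .$$
Then $\|\psi\|=1$ and $\Delta\psi=-2\psi$.

**Lemma 4.1.** *There is an absolute constant $d_0$ such that $\langle N(D^2\psi),\psi\rangle\ge\frac12$ for all $d\ge d_0$.*

*Proof.* The off-diagonal part of $D^2\psi$ is $\binom d2^{-1/2}\big(\xi'\xi'^{T}-\operatorname{diag}(\xi_i'^2)\big)$, where $\xi_i'=-\sqrt2\sin x_i$. Its nuclear norm is at most $8$. By (4.1), it suffices to consider $N_0$.

The $\xi_i$ are independent, bounded and symmetric, with variance one. Let $S:=\sum_{j\ge2}\xi_j$ and $V:=\sum_{j\ge2}\xi_j^2$. Then
$$\partial_{11}\psi=-\binom d2^{-1/2}\xi_1S,\qquad\psi=\binom d2^{-1/2}\Big(\xi_1S+\frac{S^2-V}2\Big).$$
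By symmetry,
$$\langle N_0(D^2\psi),\psi\rangle=\frac{\mathbb E|\xi_1|}{\sqrt d\,(d-1)}\,\mathbb E\big[|S|(S^2-V)\big].$$
Apply the central limit theorem to $S$ and the law of large numbers to $V$. All normalized moments are bounded, so with $\zeta\sim N(0,1)$ the right-hand side converges to
$$\frac{2\sqrt2}\pi\,\mathbb E\big[|\zeta|(\zeta^2-1)\big]=\frac4{\pi^{3/2}}>\frac12 .\qquad∎$$

Condition (2.6) implies $\sqrt d\ge C_*$, and we always have $|b|\le\max(1,\Lambda)$. We can therefore fix $C_*$ so that (2.6) implies
$$d\ge d_0,\qquad K\ge40|b|,\qquad K\ge5e^{16}.\tag{4.2}$$

Consider the $L^2$ functions that are invariant under signed permutations of the coordinates and under translation by $(\pi,\dots,\pi)$. Their frequencies $q\in\mathbb Z^d$ have an even sum of coordinates, so $|q|^2$ is even. The frequencies with $|q|^2=2$ form a single orbit under signed permutations. Each such function thus has a decomposition
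$$v=\text{constant}+\alpha(v)\psi+v^\perp,$$
where $\alpha(v)=\langle v,\psi\rangle$ and $v^\perp$ contains only frequencies with $|q|^2\ge4$. Let $\mathcal C$ be the convex cone of those $v$ for which
$$\|\Delta v^\perp\|\le\tfrac14\alpha(v).$$

**Lemma 4.2.** *Assume (4.2), and let $h=2s$ with $s\in[3,4]$. If $v\in\mathcal C$, then $P_hv$ and $Bv:=P_h[hf(D^2v)]$ belong to $\mathcal C$, and*
$$\alpha(P_hv)=e^{-2s}\alpha(v),\qquad\alpha(Bv)\ge4e^{2s}\alpha(v),\qquad\langle N(D^2v),\psi\rangle\ge\tfrac14\alpha(v).$$

*Proof.* The claims about $P_h=e^{s\Delta}$ are immediate. Write $\alpha=\alpha(v)$. On the torus, $\|D^2v^\perp\|=\|\Delta v^\perp\|$. Since $N$ is $1$-Lipschitz, Lemma 4.1 gives
$$\langle N(D^2v),\psi\rangle\ge\tfrac12\alpha-\|\Delta v^\perp\|\ge\tfrac14\alpha .$$

The function $\Phi:=hf(D^2v)=s\big(b\Delta v+KN(D^2v)\big)$ has the same symmetries as $v$. As $\|D^2v\|=\|\Delta v\|\le\frac94\alpha$, we find
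$$\alpha(\Phi)\ge s\alpha\big(\tfrac14K-2|b|\big)\ge\tfrac15sK\alpha,\qquad\|\Phi\|\le\tfrac94s(|b|+K)\alpha\le3sK\alpha .$$
The function $x\mapsto xe^{-sx}$ is decreasing on $[4,\infty)$. Hence
$$\alpha(Bv)\ge\tfrac15e^{-2s}sK\alpha,\qquad\|\Delta(Bv)^\perp\|\le12e^{-4s}sK\alpha\le60e^{-2s}\alpha(Bv).$$
Since $60e^{-6}<\frac14$, we have $Bv\in\mathcal C$. The growth bound follows from $K\ge5e^{16}\ge20e^{4s}/s$. ∎

Now run either scheme from $u^n_n=\psi$, with a step as in Lemma 4.2. Put $v^i:=P_hu^n_{n-i+1}$. By (2.4), the Hessian used at time $t_{n-i}$ is $D^2\tilde v^i$, where

* $\tilde v^i=v^i$ for (S1);
* $\tilde v^1=v^1$ and $\tilde v^i=P_hv^{i-1}$ for $i\ge2$ for (S2).

In both cases,
$$v^1=P_h\psi,\qquad v^{i+1}=P_hv^i+B\tilde v^i .$$
By induction, all these functions lie in $\mathcal C$, and $\alpha(v^{i+1})\ge4e^{2s}\alpha(\tilde v^i)$. It follows that $\alpha(\tilde v^{i+\ell})\ge4\alpha(\tilde v^i)$, and so $\alpha(\tilde v^i)\ge e^{-16}2^{i-2}$. Since $N\ge0$, the last bound of Lemma 4.2 gives
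$$\langle N(D^2\tilde v^i),1\rangle\ge\frac{\alpha(\tilde v^i)}{4\sup|\psi|}\ge c_d\,2^i .\tag{4.3}$$

### 4.2. Proof of Theorem 2.4

The wave above depends on the time step. We now place waves of all scales in a single payoff. Constants may depend on $d$, $A$, $T$ and the payoff, but not on $n$.

*Step 1: the payoff.* Let $g_1$ be a smooth $\mathbb Z^d$-periodic function that is affine on some small ball. Such functions are dense in $C^1(\mathbb R^d/\mathbb Z^d)$. Set
$$\rho_m:=(3/4)^{m/2},\qquad r_m:=m^{-2},\qquad\varepsilon_m:=\exp(-\rho_m^{-1/4}).$$
Since $\sum r_m<\infty$, for $m_0$ large we can place disjoint balls $B(x_m,2r_m)$, $m\ge m_0$, inside that ball. Take $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$. Let $g-g_1$ be the periodization of
$$\sum_{m\ge m_0}\varepsilon_m\,\chi\Big(\frac{x-x_m}{r_m}\Big)\,\psi\Big(\frac x{\rho_m}\Big).$$
The series converges with all its derivatives, and its $C^1$ norm tends to zero as $m_0\to\infty$.

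*Step 2: growth on one cell.* For $n$ large, choose $m\ge m_0$ with $h/(2\rho_m^2)\in[3,4]$. Then
$$r_m\ge c(\log n)^{-2},\qquad\varepsilon_m\ge\exp(-Cn^{1/8}).$$
On $B(x_m,r_m)$, the payoff $g$ coincides with a function $g'$ that is the sum of an affine function and $\varepsilon_m\psi(\cdot/\rho_m)$. Let $\gamma_k$ and $\gamma'_k$ be the Hessian entries of $j_k$ for the schemes started from $g$ and $g'$. Set
$$i:=\lfloor h^{-1/4}\rfloor,\qquad k:=n-i.$$

The affine part does not aff the Hessians. By homogeneity and scaling, $\gamma'_k=\varepsilon_m\rho_m^{-2}(D^2\tilde v^i)(\cdot/\rho_m)$. Let $Q$ be the cube of side $2\pi\rho_m$ centered at $x_m$. By (4.3) and periodicity,
$$h\int_QN(\gamma'_k)\ge c|Q|\varepsilon_m2^i,\qquad\int_Q\operatorname{Tr}\gamma'_k=0 .$$

To compare the two schemes, use the norm
$$[v]:=\sup_xe^{-|x-x_m|/\sqrt h}\,|v(x)| .$$
The Gaussian kernel satisfies $[P_hv]+h[D^2P_hv]\le C[v]$. Since $f$ is Lipschitz, induction on the steps gives
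$$h[\gamma_k-\gamma'_k]\le C^i[g-g']\le C^{i+1}\exp\big(-r_m/(2\sqrt h)\big).$$
The right-hand side tends to zero, and the weight in $[\cdot]$ is bounded below on $Q$. As $|Q|\ge cn^{-d/2}$, we obtain for large $n$
$$\min\Big(h\int_QN(\gamma_k),\ h\int_Qf(\gamma_k)\Big)\ge|Q|\big(c\varepsilon_m2^i-C\big)\ge\exp(cn^{1/4}).\tag{4.4}$$

*Step 3: the growth cannot be undone.* Iterating (2.4) gives
$$u^n_0=P_Tg+h\sum_{l=0}^{n-1}P_{t_l}[f(\gamma_l)].\tag{4.5}$$
Each $\gamma_l$ is the Hessian of a periodic function, so its trace has mean zero. Hence
$$\int_{[0,1]^d}u^n_0=\int_{[0,1]^d}g+\frac{Kh}2\sum_{l=0}^{n-1}\int_{[0,1]^d}N(\gamma_l).$$
Every term of the sum is nonnegative, and the first claim follows from (4.4).

If $\lambda\le1\le\Lambda$, then $I\in A$, so $f\ge0$. Keep only the term $l=k$ in the sum (4.5). Since $t_k\in[T/2,T]$, the periodized heat kernel at time $t_k$ is bounded below by a positive constant. Thus
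$$u^n_0(x)\ge\min g+ch\int_Qf(\gamma_k)\qquad\text{for all }x,$$
and (4.4) gives the second claim. ∎

### 4.3. Proof of Theorem 2.6

That (c) implies (a) is the convergence theorem [13, Theorem 2.8 and Section 3.2.2] with zero generator. Clearly (a) implies (b). We assume that (c) fails and construct a counterexample to (b).

One step of the scheme applies the functional
$$S(v):=\sup_{a\in A}\mathbb E[v(\zeta)\eta_a(\zeta)]$$
to the last normalized increment. This functional is positively homogeneous and commutes with the addition of constants. It is Lipschitz for the uniform norm, with constant $L_S:=\sup_a\mathbb E|\eta_a(\zeta)|$.

Some $\eta_a$ is negative on an open set, while $\mathbb E[\eta_a(\zeta)]=1$. So there is a Lipschitz function $v:\mathbb R^d\to[0,1]$ with $S(v)>1$.

Choose powers of two $n_m\ge4^m$ such that $n_{m+1}\ge2n_m$ and $2n_{m+1}^{-2}L_S^{n_m}\le1$. On the grid with $n_m$ steps, define
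$$\xi_m(\mathbf x):=n_m^{-2}\prod_k v\Big(\frac{\mathbf x_{t_{k+1}}-\mathbf x_{t_k}}{\sqrt{T/n_m}}\Big).$$
The product runs over the grid intervals contained in $[2^{-m}T,2^{1-m}T]$, of which there are at least $\sqrt{n_m}$. The Lipschitz constant of $\xi_m$ is $O(n_m^{-1/2})$. Hence $\xi:=\sum_m\epsilon_m\xi_m$ is bounded and Lipschitz for any choice of $\epsilon_m\in\{0,1\}$.

Run the scheme with $n_m$ steps on the partial sum $\sum_{i\le m}\epsilon_i\xi_i$. The terms with $i<m$ depend only on increments after time $2^{1-m}T$. They contribute a number that does not depend on $\epsilon_m$. By homogeneity, the last term adds $\epsilon_m$ times a number that is at least $n_m^{-2}S(v)^{\sqrt{n_m}}$.

We can therefore choose $\epsilon_m$ inductively so that the output has absolute value at least $\frac12n_m^{-2}S(v)^{\sqrt{n_m}}$. The terms with $i>m$ change the output by at most $2n_{m+1}^{-2}L_S^{n_m}\le1$. Thus $|Y_0^{n_m}|\to\infty$. ∎

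## Appendix

The following result identifies the viscosity solution with a fixed point in the Gaussian space. Among the results above, its proof uses only (3.3) and Lemma 3.1.

**Proposition A.1.** *Let Assumption 2.1 hold. There is a unique $\phi$ with $\|\phi\|_*<\infty$ such that*
$$\phi=f\big(\cdot,J(P_{T-\cdot}\,g+\mathcal G\phi)\big).$$
*Every bounded continuous viscosity solution $u$ of (2.1) satisfies*
$$u=P_{T-\cdot}\,g+\mathcal G\phi\quad\text{a.e.},\qquad u(0,0)=P_Tg(0)+\int_0^T\mathbb E[\phi_s(W_s)]\,ds .$$
*Moreover, $\|\phi\|_*+\|Ju\|_*\le C(1+\|g\|_{(1)})$. If $\tilde u$ corresponds to another terminal function $\tilde g$, then*
$$|u(0,0)-\tilde u(0,0)|+\|Ju-J\tilde u\|_*\le C\|g-\tilde g\|_{(1)}.$$

*Proof.* By Lemma 3.1, the map defining $\phi$ is a $\theta$-contraction. This gives existence and uniqueness. With (3.3), it also gives the two estimates once the representation of $u$ is established.

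Choose $g^\varepsilon\in C_b^\infty$ converging to $g$ uniformly and in $\|\cdot\|_{(1)}$. Choose $\phi^\varepsilon\in C_c^\infty((0,T)\times\mathbb R^d)$ converging to $\phi$ in $\|\cdot\|_*$. The function $v^\varepsilon:=P_{T-\cdot}\,g^\varepsilon+\mathcal G\phi^\varepsilon$ is smooth, with bounded derivatives. Its residual in (2.1) is $f(\cdot,Jv^\varepsilon)-\phi^\varepsilon$. This residual is bounded and uniformly continuous, and it tends to zero in $\|\cdot\|_*$ by Lemma 3.1. Let $R^\varepsilon\in C_b^\infty$ dominate its absolute value, with $\|R^\varepsilon\|_*\to0$.

Consider the equation
$$\partial_te+\tfrac12\Delta e+L|e|+L|De|+\tfrac\kappa2|D^2e|+R^\varepsilon=0,\qquad e(T,\cdot)=c_\varepsilon:=\sup|g-g^\varepsilon| .$$
It is a uniformly parabolic Bellman equation with smooth bounded data. By the Evans–Krylov theory [12, Chapter 6], it has a classical solution $e$ with $Je$ bounded. By Assumption 2.1(i), both $u-v^\varepsilon$ and $v^\varepsilon-u$ are bounded viscosity subsolutions. Comparison with the classical solution gives $|u-v^\varepsilon|\le e$.

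Duhamel's formula reads $e=c_\varepsilon+\mathcal G\varphi$, where
$$\varphi:=L|e|+L|De|+\tfrac\kappa2|D^2e|+R^\varepsilon.$$
Lemma 3.1 gives
$$(1-\theta)\|\varphi\|_*\le Cc_\varepsilon+\|R^\varepsilon\|_*\longrightarrow0.$$
Hence $\|e\|_*\to0$, and $e(0,0)\to0$ by (3.3). Letting $\varepsilon\to0$ in $|u-v^\varepsilon|\le e$ proves both formulas for $u$. ∎
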